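# Fenchel–Willmore and Sobolev inequalities with the sharp constant in every codimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ji and Kwong proved a Fenchel–Willmore inequality with boundary, and a logarithmic Sobolev inequality implying it, for submanifolds of nonnegatively curved manifolds. Their constant is sharp only in codimension at most three and tends to zero as the codimension grows. We prove such inequalities with the sharp constant $\theta|\mathbb S^n|$ in every codimension, under weaker hypotheses. In Euclidean space, the boundary coefficient in our Fenchel–Willmore inequality is independent of the codimension. We also prove the sharp $L^2$ Michael–Simon inequality in nonnegatively curved manifolds, in every codimension.

## 1. Introduction

Throughout, $n,m\ge1$, and $M^{n+m}$ is a complete, connected, noncompact Riemannian manifold such that
$$\sum_{i=1}^n R(e_i,v,v,e_i)\ge0\quad\text{for all } v \text{ and all orthonormal } e_1,\dots,e_n. \tag{C}$$
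Condition (C) holds if $\sec\ge0$, and it implies $\mathrm{Ric}\ge0$. For $n\ge2$ it is the intermediate Ricci condition $\mathrm{Ric}_{n-1}\ge0$. We assume that the asymptotic volume ratio $\theta$ of $M$ is positive.

Unless stated otherwise, $\Sigma^n$ is a smooth compact manifold immersed in $M$, possibly with boundary. We write $\sigma=\frac1n\operatorname{tr}\mathrm{II}$. When $\sigma\not\equiv0$, put
$$b=|\partial\Sigma|\Big/\int_\Sigma|\sigma| .$$

### 1.1 Previously known results

For closed $\Sigma$, the sharp Fenchel–Willmore inequality is $\int_\Sigma|\sigma|^n\ge\theta|\mathbb S^n|$; see [Ch, HK, AFM, JK1, PY].

Assume $\sec\ge0$ and that $\sigma$ vanishes nowhere. Extending work of Pham [P], Ji and Kwong [JK, Theorems 1.4 and 1.1] proved, for smooth $f>0$,
$$\int_\Sigma f|\sigma|\log\frac{\theta C_{n,m}f}{\int_\Sigma f|\sigma|^n}\le\frac{n+1}{2n^2}\int_\Sigma\frac{|\nabla f|^2}{f|\sigma|}+\frac{n+1}{n}\int_{\partial\Sigma}f, \tag{1.1}$$
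and hence
$$\int_\Sigma|\sigma|^n\ge\theta C_{n,m}\,e^{-\frac{n+1}{n}b}. \tag{1.2}$$
Here $C_{n,m}=|\mathbb S^n|$ for $m\le3$, and $C_{n,m}=(n+1)|\mathbb S^{n+m-1}|/|\mathbb S^{m-2}|$ for $m\ge3$. Thus $C_{n,m}<|\mathbb S^n|$ for $m>3$, and $C_{n,m}\to0$ as $m\to\infty$.

**A correction.** In [JK], both inequalities are printed with $1$ in place of the boundary factor $\frac{n+1}n$. The factor is dropped when their normalization (3.1) is multiplied by $\frac{n+1}n$. Their proof gives (1.1) and (1.2) as written above. The printed versions are false for $n=1$: an arc of length $2$ of the unit circle in $\mathbb R^2$ would give $2\ge2\pi/e$. We therefore compare our results with (1.1) and (1.2).

Two other lines of work are relevant.

* Brendle's $L^1$ Michael–Simon inequality [B2] holds under $\mathrm{Ric}_{n-1}\ge0$, by Kwong–Lee–Ricci [KLR]. It is sharp on flat balls for $m\le2$, and Han–Xu [HX] obtained the sharp Euclidean version for $m\le4$. These inequalities are not sharp on round spheres.
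* Case–Mengesha [CM] proved the sharp $L^2$ Michael–Simon inequality in Euclidean space and in conformally developable manifolds, using conformal invariance. Xu–Zhu [XZ] proved sharp $L^p$ inequalities, $2\le p<n$, on Euclidean minimal submanifolds. Deng [D] proved an $L^2$ inequality for closed hypersurfaces assuming only $\mathrm{Ric}\ge0$ and $\theta>0$, without the sharp constant.

### 1.2 New results

For an integer $k\ge2$, define
$$\kappa_k=\left(\frac{|\mathbb S^n||\mathbb S^{k-1}|}{|\mathbb S^{n+k-1}|}\right)^{1/n},\qquad G_k(a)=\frac{\int_{-1}^1(a+t)_+^n(1-t^2)^{\frac{k-3}2}dt}{\int_0^1t^n(1-t^2)^{\frac{k-3}2}dt},\qquad B_k=\frac{\Gamma(\frac n2)\Gamma(\frac{n+k}2)}{\Gamma(\frac{n+1}2)\Gamma(\frac{n+k-1}2)} .$$
Then $G_k(0)=1$, and a beta integral gives $G_k'(0)=nB_k$.

**Theorem 1 (Fenchel–Willmore with boundary).** *Let $k\ge\max(m,2)$.*

*(a) We have*
$$\|\sigma\|_{L^n(\Sigma)}+\frac{\kappa_k}{n}\,\frac{|\partial\Sigma|}{|\Sigma|^{(n-1)/n}}\ \ge\ (\theta|\mathbb S^n|)^{1/n}.$$

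*(b) If $\sigma\not\equiv0$, then $\displaystyle\int_\Sigma|\sigma|^n\ge\frac{\theta|\mathbb S^n|}{G_k(b/n)}$.*

*(c) If $M=\mathbb R^{n+m}$ and $n\ge2$, then (a) holds with $\kappa_k$ replaced by $5$. Consequently, if $\sigma\not\equiv0$,*
$$\int_\Sigma|\sigma|^n\ge|\mathbb S^n|\Big(1+\frac{5b}n\Big)^{-n}.$$

For $k=\max(m,3)$, the bound in (b) is at least $\theta C_{n,m}(1+b/n)^{-n-1}$, by (3.2) below. It is therefore strictly better than (1.2) whenever $b>0$ or $m>3$.

The bounds in (b) and (c) decay like $b^{-n}$ rather than exponentially. Small spherical caps, for which $\int|\sigma|^n\sim|\mathbb B^n|(n/b)^n$, show that this rate is optimal. They also show that $5$ cannot be replaced by $1$ in any dimension.

For $m\le2$, part (a) with $k=2$ reads
$$\left(\frac{\int_\Sigma|\sigma|^n}{|\mathbb S^n|}\right)^{1/n}+\frac{|\partial\Sigma|}{n|\mathbb B^n|^{1/n}|\Sigma|^{(n-1)/n}}\ge\theta^{1/n}.$$
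This contains both the sharp Fenchel–Willmore inequality and Brendle's sharp isoperimetric inequality for minimal submanifolds. Neither coefficient can be lowered.

Part (a) also applies to domains in a noncompact $\Sigma$. Let $C_{\rm iso}=\inf_\Omega|\partial\Omega|/|\Omega|^{(n-1)/n}$, and suppose that $x=\kappa_kC_{\rm iso}/\big(n(\theta|\mathbb S^n|)^{1/n}\big)<1$. Then
$$\int_\Sigma|\sigma|^n\ge\theta|\mathbb S^n|(1-x)^n .$$
For $k=m\ge2$, this improves the bound $\theta C_{n,m}e^{-nx/(1-x)}$ of [JK, Theorem 1.3], even as printed.

**Theorem 2 (logarithmic Sobolev inequality).** *Let $k\ge\max(m,3)$ and $\ell=n+k-2$. Let $(C,B)$ be either $(|\mathbb S^n|,B_k)$ or $(C_{n,k},\frac{n+1}n)$. If $\sigma\not\equiv0$ and $f>0$ is smooth, then*
$$\int_\Sigma f|\sigma|\log\frac{\theta Cf}{\int_\Sigma f|\sigma|^n}\le\frac{B^2}{2\ell}\int_\Sigma\frac{|\nabla f|^2}{f|\sigma|}+B\int_{\partial\Sigma}f. \tag{1.3}$$
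*Where $\sigma=0$, the gradient integrand is read as $0$ if $\nabla f=0$ and as $+\infty$ otherwise. Moreover:*

*(i) The coefficient $B_k^2/(2\ell)$ equals $\frac{n+1}{2n^2}$ for $k=3$. As $k\to\infty$, it decreases strictly to*
$$A_n=\frac{\Gamma(n/2)^2}{4\,\Gamma((n+1)/2)^2}<\frac1{2n-1}.$$
*So for closed $\Sigma$ of any codimension, (1.3) holds with $C=|\mathbb S^n|$ and gradient coefficient $A_n$.*

*(ii) For the first pair $(C,B)$ and nowhere vanishing $\sigma$, equality holds if and only if $\partial\Sigma=\emptyset$, $f$ is constant, and $\int_\Sigma|\sigma|^n=\theta|\mathbb S^n|$.*

For $k=m>3$, the first pair gives the sharp constant and a smaller gradient coefficient than (1.1), with a larger boundary coefficient. The second pair gives exactly (1.1) with its gradient term multiplied by $\frac{n+1}{n+m-2}<1$.

For closed $\Sigma$, part (i) improves [P] and [JK] in every codimension, including one. Testing with $f=1+\varepsilon x_1$ on the unit sphere shows that the gradient coefficient cannot be less than $\frac1{2n}$.

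Ji and Kwong asked for an analytic counterpart of the Fenchel–Willmore inequality. The next theorem gives two with optimal constants.

**Theorem 3 (sharp Sobolev inequalities).**

*(a) Let $n\ge3$. Every $u\in C^\infty(\Sigma)$ vanishing on $\partial\Sigma$ satisfies*
$$\int_\Sigma\Big(\frac4{n(n-2)}|\nabla u|^2+|\sigma|^2u^2\Big)\ge(\theta|\mathbb S^n|)^{2/n}\Big(\int_\Sigma|u|^{\frac{2n}{n-2}}\Big)^{\frac{n-2}n}.$$
*In particular, $\int_\Sigma|\sigma|^2\ge(\theta|\mathbb S^n|)^{2/n}|\Sigma|^{(n-2)/n}$ if $\Sigma$ is closed.*

*(b) Let $n\ge1$, let $\Sigma$ be closed, and let $\sigma$ vanish nowhere. If $f>0$ is smooth and $\int_\Sigma f|\sigma|^n\le\theta|\mathbb S^n|$, then*
$$\int_\Sigma f|\sigma|\;n\sinh\Big(\frac{\log f}n\Big)\le\frac1{2n}\int_\Sigma\frac{|\nabla f|^2}{f^{1+1/n}|\sigma|}.$$
*On the Euclidean unit sphere, equality holds for $f=(\sqrt{1+|a|^2}+\langle a,x\rangle)^{-n}$, for every $a\in\mathbb R^{n+1}$.*

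For Euclidean $M$, part (a) is the theorem of Case–Mengesha, with a different proof. To my knowledge it is new for general nonnegatively curved $M$, even for hypersurfaces.

**Sharpness for all $\theta$ and $m$.** Let $M_0$ be $\mathbb R^{n+1}$ with metric $dr^2+\varphi(r)^2g_{\mathbb S^n}$. Take $\varphi$ smooth and concave, with $\varphi=r$ near $0$ and $\varphi'=\theta^{1/n}$ for large $r$. Then $M=M_0\times\mathbb R^{m-1}$ has $\sec\ge0$ and volume ratio $\theta$. A large coordinate sphere in $M_0\times\{0\}$ has constant $|\sigma|=\varphi'/\varphi$ and $\int|\sigma|^n=\theta|\mathbb S^n|$. It gives equality in Theorem 1(a),(b). With constant functions, it also gives equality in Theorem 2 (first pair) and Theorem 3(a).

**What is not settled.** I do not decide whether the boundary coefficient $1$ printed in [JK] is valid for $n\ge2$. The best gradient coefficient in Theorem 2 for closed $\Sigma$ is only located in $[\frac1{2n},A_n]$. Theorem 1(c) is proved only in Euclidean space.

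**Method and credit.** We use Brendle's form of the Alexandrov–Bakelman–Pucci (ABP) method [B1, B2], keeping the mean curvature direction separate as in [P, JK]. The other normal directions are integrated out exactly, which removes the loss in high codimension.

Theorem 3 uses kernels of Aubin–Talenti type, as in [CNV], and its integration over scales is related to the two-kernel comparison in [XZ]. The new ingredients there are the exact fibre integral (4.2), which includes the mean curvature, and the nonlinear equation (4.3) matched to it. Theorem 1(c) averages over Lipschitz truncations of a Gaussian transport potential.

## 2. An ABP estimate for radial kernels

Put $N=n+m$, $s=|\sigma|$ and $K=\theta|\mathbb S^n|$. Let $\eta$ be the outer unit conormal of $\partial\Sigma$. For $\phi\in C^2(\Sigma)$, write
$$p=\nabla\phi,\qquad\alpha=\tfrac1n\Delta\phi .$$
Boundary conditions are vacuous if $\partial\Sigma=\emptyset$.

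**Lemma 4.** *Let $\Lambda>0$ and $\partial_\eta\phi=\Lambda$. Let $\rho(\xi)=h(|\xi|)\ge0$ be a Borel function vanishing for $|\xi|\ge\Lambda$. Then*
$$\theta\int_{\mathbb R^N}\rho\le\int_\Sigma\int_{T_x^\perp\Sigma}\rho(p+y)\,(\alpha-\langle\sigma,y\rangle)_+^n\,dy\,dx. \tag{2.1}$$

Jacobian bounds of the kind used here appear in [B2, KLR]. We include a proof, using a factorization as in [Ca].

*Proof.* On the normal bundle, define the $C^1$ maps $\Phi_r(x,y)=\exp_x(r(p+y))$.

*Step 1: the Jacobian at a contact point.* Suppose that an interior point $x$ minimizes $r\phi+\frac12d(\cdot,q)^2$ on $\Sigma$. Write $q=\exp_x(r\xi)$ along a minimizing geodesic. For $0<t<r$, put $q_t=\exp_x(t\xi)$ and $E=\frac12d(\cdot,q_t)^2$. Then $E$ is smooth near $x$. We have
$$\frac{d(z,q)^2}r\le\frac{d(z,q_t)^2}t+\frac{d(q_t,q)^2}{r-t},$$
with equality at $z=x$. So $x$ also minimizes $t\phi+E$. Since $\bar\nabla E(x)=-t\xi$, it follows that $\xi=p+y$ with $y$ normal, and that
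$$Q:=\nabla^2_\Sigma(t\phi+E)(x)\ge0.$$

For $z$ near $x$, we have $\exp_z(-\bar\nabla E(z))=q_t$, and
$$\Phi_t(z,y')=\exp_z\big(-\bar\nabla E(z)+Z(z,y')\big),\qquad Z=t\nabla\phi+ty'+\bar\nabla E .$$
Since $Z(x,y)=0$, we get $D\Phi_t=(d\exp_x)_{t\xi}\circ DZ$ at $(x,y)$. The tangential part of $Z$ is $\nabla^\Sigma(t\phi+E)$, which does not depend on $y'$. Hence $DZ$ is block triangular, with diagonal blocks $Q$ and $t\,\mathrm{Id}_m$. Bishop's comparison gives $|\det(d\exp_x)_{t\xi}|\le1$, so
$$|\det D\Phi_t(x,y)|\le t^m\det Q .$$

Let $e_i(\tau)$ be the parallel transport of an orthonormal basis of $T_x\Sigma$ along $\tau\mapsto\exp_x(\tau t\xi)$, $0\le\tau\le1$. The index lemma for the fields $(1-\tau)e_i(\tau)$, together with (C), gives $\sum_i\bar\nabla^2E(e_i,e_i)\le n$ at $x$. Therefore
$$\operatorname{tr}Q\le n+nt(\alpha-\langle\sigma,y\rangle).$$
Applying the AM–GM inequality and letting $t\uparrow r$, we obtain
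$$|\det D\Phi_r(x,y)|\le r^N\big(r^{-1}+\alpha-\langle\sigma,y\rangle\big)_+^n. \tag{2.2}$$

*Step 2: integration.* Both sides of (2.1) are integrals of $h$ against finite Borel measures on $[0,\Lambda)$. So we may assume that $h$ is continuous and supported in $[0,\Lambda']$, with $\Lambda'<\Lambda$.

Fix $o\in M$, let $D=\max_\Sigma d(o,\cdot)$, and take $r$ with $\Lambda'r+D<\Lambda r$. If $d(o,q)\le\Lambda'r$, then $d(\cdot,q)<\Lambda r$ on $\Sigma$. The boundary condition then forces every minimum of $r\phi+\frac12d(\cdot,q)^2$ to be interior.

By Step 1, $q=\Phi_r(x,y)$ for some $(x,y)$ satisfying (2.2), $|p+y|<\Lambda$, and $\big|\,|p+y|-d(o,q)/r\,\big|\le D/r$. The area formula gives
$$r^{-N}\int_Mh\Big(\frac{d(o,q)}r\Big)dq\le\iint_{|p+y|<\Lambda}\big(h(|p+y|)+o(1)\big)\big(r^{-1}+\alpha-\langle\sigma,y\rangle\big)_+^n\,dy\,dx,$$
where $o(1)\to0$ uniformly as $r\to\infty$. The left side tends to $\theta\int\rho$. ∎

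Let $\bar\rho(p,t)$ be the radial function on $\mathbb R^n\times\mathbb R$ obtained by integrating $\rho$ over $m-1$ variables. Polar coordinates in $\mathbb R^{n+1}$ turn (2.1) into
$$K\int_0^\infty\bar\rho(0,t)\,t^n\,dt\le\int_\Sigma\int_{\mathbb R}\bar\rho(p,t)\,(\alpha+st)_+^n\,dt\,dx. \tag{2.3}$$

## 3. Proofs of Theorem 1(a),(b) and Theorem 2

Let $T$ be a random variable with density $\frac{|\mathbb S^{k-2}|}{|\mathbb S^{k-1}|}(1-t^2)^{(k-3)/2}$ on $(-1,1)$. A beta integral gives
$$\mathbb E\,T_+^n=\kappa_k^{-n},\qquad G_k(a)=\kappa_k^n\,\mathbb E(a+T)_+^n .$$
The function $w\mapsto\mathbb E(\alpha+wT)_+^n$ is even and convex, so it is nondecreasing for $w\ge0$.

Let $\partial_\eta\phi=1$ and $k\ge\max(m,2)$. For real $k'>k$, take $\rho=(1-|\xi|^2)^{(k'-m-2)/2}$ on the open unit ball. Then $\bar\rho$ is a constant multiple of $(1-|p|^2-t^2)^{(k'-3)/2}$ on the unit ball. Put $\tau=\sqrt{1-|p|^2}$, rescale $t$ by $\tau$ in (2.3), and let $k'\downarrow k$. Dominated convergence gives
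$$K\le\kappa_k^n\int_{\{|p|<1\}}\tau^{k-2}\,\mathbb E(\alpha+s\tau T)_+^n\le\kappa_k^n\int_\Sigma\mathbb E(\alpha+sT)_+^n. \tag{3.1}$$

**Proof of Theorem 1(a).** Suppose first that $\Sigma$ is connected. Solve $\Delta\phi=|\partial\Sigma|/|\Sigma|$ with $\partial_\eta\phi=1$. By (3.1) and Minkowski's inequality,
$$K^{1/n}\le\kappa_k\,\alpha\,|\Sigma|^{1/n}+\|s\|_{L^n},$$
which is (a).

In general we may assume $\|s\|_{L^n(\Sigma)}<K^{1/n}$. Each component $\Sigma_i$ satisfies
$$\frac{\kappa_k}n|\partial\Sigma_i|\ge\big(K^{1/n}-\|s\|_{L^n(\Sigma)}\big)|\Sigma_i|^{(n-1)/n}.$$
Sum over $i$ and use the subadditivity of $t^{(n-1)/n}$. ∎

**Proof of Theorem 1(b).** Some component has $\int_{\Sigma_i}s>0$ and $|\partial\Sigma_i|\le b\int_{\Sigma_i}s$. Since $G_k$ is nondecreasing, we may assume that $\Sigma$ is connected. Solve $\Delta\phi=bs$ with $\partial_\eta\phi=1$. As $s$ is Lipschitz, $\phi\in C^2$. Now (3.1) gives $K\le G_k(b/n)\int_\Sigma s^n$. ∎

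For $k\ge3$, bounding the density of $T$ by its value at $0$ gives
$$G_k(a)\le\frac{|\mathbb S^n|}{C_{n,k}}(1+a)_+^{n+1}. \tag{3.2}$$

**Lemma 5.** *For both pairs $(C,B)$ in Theorem 2 and all $a\in\mathbb R$,*
$$G_k(a)\le\frac{|\mathbb S^n|}C\Big(1+\frac{nBa}\ell\Big)_+^\ell .$$

*Proof.* Up to a constant factor, $G_k(a)$ is the $\ell$-dimensional volume of the slice at $a$ of the convex set
$$\{(a,t,y,z)\in\mathbb R\times\mathbb R\times\mathbb R^{k-3}\times\mathbb R^n:\ t^2+|y|^2\le1,\ |z|\le a+t\}.$$
By the Brunn–Minkowski inequality, $G_k^{1/\ell}$ is concave on $[-1,\infty)$, so it lies below its tangent line at $0$ there. It vanishes for $a\le-1$. This proves the claim for the first pair.

For the second pair, use (3.2), the inequality $\ell\ge n+1$, and the fact that $(1+x/j)_+^j$ is nondecreasing in $j>0$. ∎

**Proof of Theorem 2.** We first prove (1.3) with $s$ replaced by any smooth positive function $w\ge s$.

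Suppose that $\Sigma$ is connected. Define $c\in\mathbb R$ by
$$\int_\Sigma fw(\log f+c)=\frac{B^2}{2\ell}\int_\Sigma\frac{|\nabla f|^2}{fw}+B\int_{\partial\Sigma}f .$$
We must show that $\theta C\le e^c\int_\Sigma fw^n$. By the choice of $c$, the Neumann problem
$$B\operatorname{div}(f\nabla\phi)=fw(\log f+c)-\frac{B^2}{2\ell}\frac{|\nabla f|^2}{fw},\qquad\partial_\eta\phi=1$$
has a smooth solution. Completing the square gives
$$\frac{B\Delta\phi}w-\frac\ell2|p|^2=\log f+c-\frac\ell2\Big|p+\frac{B\nabla f}{\ell fw}\Big|^2. \tag{3.3}$$
On $\{|p|<1\}$ we use, in order, $s\le w$, Lemma 5, the inequalities $z_+\le e^{z-1}$ and $\tau\le1-\frac12|p|^2$, and (3.3):
$$\begin{aligned}
\kappa_k^n\tau^{k-2}\,\mathbb E(\alpha+s\tau T)_+^n&\le w^n\tau^\ell G_k\Big(\frac\alpha{w\tau}\Big)\le\frac{|\mathbb S^n|}Cw^n\Big(\tau+\frac{B\Delta\phi}{\ell w}\Big)_+^\ell\\
&\le\frac{|\mathbb S^n|}Cw^n\exp\Big(\frac{B\Delta\phi}w-\frac\ell2|p|^2\Big)\le\frac{|\mathbb S^n|}Ce^cfw^n .
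\end{aligned}$$
Now (3.1) gives $\theta C\le e^c\int_\Sigma fw^n$.

If $\Sigma$ is disconnected, sum over the components and use $\int_{\Sigma_i}fw^n<\int_\Sigma fw^n$. The resulting inequality is strict. Finally, take $w=\sqrt{s^2+\varepsilon^2}$ and let $\varepsilon\downarrow0$ to obtain (1.3).

*(i)* We have $B_3=\frac{n+1}n$ and
$$\frac{B_k^2}{2\ell}=A_n\,\frac{\Gamma(\ell/2)\,\Gamma(\ell/2+1)}{\Gamma((\ell+1)/2)^2}.$$
The logarithm of the last fraction is a second difference of $\log\Gamma$. Since $(\log\Gamma)''$ decreases strictly to $0$, the fraction decreases strictly to $1$. The bound $A_n<1/(2n-1)$ is the classical Kazarinoff–Watson inequality $\Gamma(x+1)^2>(x+\frac14)\Gamma(x+\frac12)^2$ at $x=\frac{n-1}2$.

*(ii)* Take $w=s$ and assume equality. Then $\Sigma$ is connected, $\{|p|<1\}$ has full measure, and $\tau=1-\frac12|p|^2$ on that set. Hence $p\equiv0$, which forces $\partial\Sigma=\emptyset$. The square in (3.3) must also vanish, so $f$ is constant. Equality in (1.3) then says that $\int s^n=K$. The converse is immediate. ∎

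## 4. Proof of Theorem 3

### 4.1 An exact fibre integral

For $\mu>0$, let
$$g_\mu=\frac{\alpha+\sqrt{\alpha^2+s^2(\mu+|p|^2)}}{\mu+|p|^2}\ \ge0 .$$
This is the larger root of $(\mu+|p|^2)\zeta^2-2\alpha\zeta-s^2=0$. The other root is nonpositive.

Let $\omega(r)$ be the fraction of the mass of $(1+|\xi|^2)^{-n-m/2}$ on $\mathbb R^N$ that lies in $\{|\xi|<r\}$. Then $\omega(r)\uparrow1$ as $r\to\infty$.

**Lemma 6.** *If $\partial_\eta\phi=\Lambda$, then for every $\mu>0$,*
$$\int_{\{|p|<\Lambda\}}g_\mu^n\ge J_\Lambda(\mu):=K\mu^{-n/2}\,\omega(\Lambda/\sqrt\mu). \tag{4.1}$$

*Proof.* We claim that, for a constant $c_n>0$,
$$\int_{\mathbb R}\frac{(\alpha+st)_+^n\,dt}{(\mu+|p|^2+t^2)^{n+1/2}}=c_n\,g_\mu^n. \tag{4.2}$$
By scaling and continuity, it suffices to treat $\mu+|p|^2=1$ and $s=1$. Put $\beta=\sqrt{1+\alpha^2}$ and substitute $\alpha+t=v^2$. The integral becomes
$$2\int_0^\infty\Big[(v-\beta/v)^2+2(\beta-\alpha)\Big]^{-n-\frac12}dv=\int_{\mathbb R}\big[z^2+2(\beta-\alpha)\big]^{-n-\frac12}dz=c_n(\beta-\alpha)^{-n}.$$
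The first equality is the Cauchy–Schlömilch substitution: average the integral with its image under $v\mapsto\beta/v$, and set $z=v-\beta/v$. Since $(\beta-\alpha)^{-1}=\beta+\alpha$, (4.2) follows.

For $\rho=(\mu+|\xi|^2)^{-n-m/2}$, we have $\bar\rho=c'(\mu+|p|^2+t^2)^{-n-1/2}$ with $c'>0$. By (4.2) with $\alpha=0$, $p=0$ and $s=1$,
$$\int_{\mathbb R^N}\rho=c'c_n|\mathbb S^n|\mu^{-n/2}.$$
Apply Lemma 4 to $\rho\,1_{\{|\xi|<\Lambda\}}$. The left side of (2.1) is $c'c_nJ_\Lambda(\mu)$. The fibre integral vanishes if $|p|\ge\Lambda$, and is at most $c'c_ng_\mu^n$ otherwise. ∎

### 4.2 A nonlinear Neumann problem

For $L>0$, put $P(p)=|p|\min(|p|,L)$. Then $P\ge0$, and $P(p)=|p|^2$ for $|p|\le L$. Also,
$$2\langle v,p\rangle-P(p)\le|v|^2\qquad\text{for all } p \text{ and all } |v|\le L/2 .$$

**Lemma 7.** *Let $\Sigma$ be connected, let $g>0$ be smooth, and let $\Lambda,L>0$. There exist $\lambda\in\mathbb R$ and $\phi\in C^2(\Sigma)$ such that*
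$$\tfrac2n\Delta\phi=(\lambda+P(\nabla\phi))\,g-s^2/g,\qquad\partial_\eta\phi=\Lambda. \tag{4.3}$$
*If $L\ge\Lambda$, then $\lambda>0$ and $g_\lambda=g$ on $\Omega=\{|p|<\Lambda\}$.*

*Proof.* Let $X=\{\phi\in C^1(\Sigma):\int\phi=0\}$ and fix $q>n$. For $\phi\in X$, there is a unique $\lambda(\phi)$ for which the linear problem
$$\tfrac2n\Delta\psi=(\lambda(\phi)+P(\nabla\phi))g-s^2/g,\qquad\partial_\eta\psi=\Lambda$$
is solvable. Let $\mathcal T\phi$ be its solution with mean zero. The $W^{2,q}$ estimate gives
$$|\lambda(\phi)|+\|\mathcal T\phi\|_{W^{2,q}}\le C(1+\|\phi\|_{C^1}),$$
and shows that $\mathcal T:X\to X$ is continuous and compact. By Schaefer's fixed point theorem, it suffices to bound the solutions of $\phi=t\mathcal T\phi$ with $t\in[0,1]$.

Suppose that $\phi_j=t_j\mathcal T\phi_j$ and $\|\phi_j\|_{C^1}\to\infty$. A subsequence of $\phi_j/\|\phi_j\|_{C^1}$ converges in $C^1$, and weakly in $W^{2,q}$, to some nonzero $\chi\in X$. Since $P(p)-L|p|$ is bounded, $\chi$ solves
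$$\tfrac2n\Delta\chi=t\,g\,(\lambda'+L|\nabla\chi|),\qquad\partial_\eta\chi=0,$$
for some $t\in[0,1]$ and $\lambda'\in\mathbb R$. By Schauder theory, $\chi\in C^2$. Thus $\Delta\chi-\langle V,\nabla\chi\rangle$ has one sign, for some bounded vector field $V$. The strong maximum principle and Hopf's lemma force $\chi$ to be constant, a contradiction. So a fixed point exists, and it is $C^2$ by Schauder theory.

Now let $L\ge\Lambda$. On $\Omega$, equation (4.3) says that
$$(\lambda+|p|^2)g^2-2\alpha g-s^2=0.$$
If $\lambda\le0$, then $g\ge g_\mu$ on $\Omega$ for every $\mu>0$. This contradicts (4.1) as $\mu\downarrow0$. Hence $\lambda>0$, and $g=g_\lambda$ on $\Omega$. ∎

### 4.3 Proof of part (a)

By subadditivity of $t^{(n-2)/n}$, we may assume that $\Sigma$ is connected. Let $g>0$ be smooth, and put $v=-\nabla g/g^2$. Fix $\Lambda>0$, and solve (4.3) with $L\ge\max(\Lambda,2\max|v|)$. Define on all of $\Sigma$
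$$Y=\frac{2n}{n-1}\alpha g^{n-1}+\frac n{n-2}s^2g^{n-2}-(\lambda+P(p))g^n .$$
Substituting (4.3) shows that
$$Y=\frac{(\lambda+P(p))g^n}{n-1}+\frac{n\,s^2g^{n-2}}{(n-1)(n-2)}\ge0 .$$

For $\zeta,\mu>0$, we have $\zeta<g_\mu$ if and only if $\mu<2\alpha/\zeta+s^2/\zeta^2-|p|^2$. On $\Omega$, where $g_\lambda=g$, Tonelli's theorem therefore gives
$$\int_\lambda^\infty g_\mu^n\,d\mu=\int_0^gn\zeta^{n-1}\Big(\frac{2\alpha}\zeta+\frac{s^2}{\zeta^2}-|p|^2-\lambda\Big)d\zeta=Y .$$
Integrating (4.1) over $\mu>\lambda$, and using $Y\ge0$ outside $\Omega$, we get
$$\int_\lambda^\infty J_\Lambda(\mu)\,d\mu\le\int_\Sigma Y. \tag{4.4}$$

Put $I=\int_\Sigma g^n$. Integration by parts in the definition of $Y$ gives
$$\lambda I+\int_\Sigma Y=\int_\Sigma g^n\big(2\langle v,p\rangle-P(p)\big)+\frac n{n-2}\int_\Sigma s^2g^{n-2}+\frac{2\Lambda}{n-1}\int_{\partial\Sigma}g^{n-1}.$$
The first integrand on the right is at most $g^n|v|^2=g^{n-4}|\nabla g|^2$. By (4.4), the left side is at least $\int_0^\infty\min(I,J_\Lambda)\,d\mu$. Hence
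$$\int_0^\infty\min(I,J_\Lambda(\mu))\,d\mu\le\int_\Sigma\Big(g^{n-4}|\nabla g|^2+\frac n{n-2}s^2g^{n-2}\Big)+\frac{2\Lambda}{n-1}\int_{\partial\Sigma}g^{n-1}. \tag{4.5}$$
This inequality no longer involves $\phi$, $\lambda$ or $L$.

Take $g=(u^2+\varepsilon^2)^{1/(n-2)}$, so that $g^{n-4}|\nabla g|^2\le\frac4{(n-2)^2}|\nabla u|^2$. Let $\varepsilon\downarrow0$ with $\Lambda$ fixed. The boundary term tends to zero, and $I$ decreases to $I_0=\int|u|^{2n/(n-2)}$. Then let $\Lambda\to\infty$. By monotone convergence, the left side of (4.5) tends to
$$\int_0^\infty\min(I_0,K\mu^{-n/2})\,d\mu=\frac n{n-2}K^{2/n}I_0^{(n-2)/n}.$$
Multiplying by $\frac{n-2}n$ proves (a). ∎

### 4.4 Proof of part (b)

The hypothesis passes to components, so assume that $\Sigma$ is connected. Put $h=f^{1/n}$, $g=sh$ and $v=-\nabla h/(sh^2)$. Solve (4.3) with $L\ge\max(\Lambda,2\max|v|)$. Lemmas 6 and 7 give $K\ge\int g^n\ge J_\Lambda(\lambda)$, and hence $\lambda\ge\omega(\Lambda)^{2/n}$.

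Multiply (4.3) by $h^n$ and integrate by parts:
$$\int_\Sigma sh^n(\lambda h-h^{-1})=\int_\Sigma sh^{n+1}\big(2\langle v,p\rangle-P(p)\big)\le\int_\Sigma sh^{n+1}|v|^2=\frac1{n^2}\int_\Sigma\frac{|\nabla f|^2}{sf^{1+1/n}} .$$
Insert the lower bound for $\lambda$, let $\Lambda\to\infty$, and multiply by $n/2$. This is the inequality in (b).

On the unit sphere, let $1/h=\sqrt{1+|a|^2}+\langle a,x\rangle$. Then $h^n$ is the Jacobian of a Möbius transformation, so $\int h^n=|\mathbb S^n|$. For large $L$, the pair $\phi=1/h$, $\lambda=1$ solves (4.3), and $p=v$. So equality holds. ∎

## 5. Proof of Theorem 1(c)

The second assertion follows from the first and Hölder's inequality $\int s\le\|s\|_{L^n}|\Sigma|^{(n-1)/n}$.

For the first assertion, we may assume that $\Sigma$ is embedded. Indeed, replace the immersion $\iota$ by $(\iota,\varepsilon j)$, where $j$ is an embedding into some Euclidean space, and let $\varepsilon\to0$. This is allowed because the claim does not involve $m$.

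We may also assume that $\int s^n<|\mathbb S^n|$. Choose $\delta>0$ with $\int_\Sigma(s+\delta)^n=|\mathbb S^n|$. Then $|\mathbb S^n|^{1/n}\le\|s\|_{L^n}+\delta|\Sigma|^{1/n}$, so it suffices to prove
$$\delta|\Sigma|\le\tfrac5n|\partial\Sigma|. \tag{5.1}$$

**Step 1: truncated potentials.** Let $\gamma$ be the standard Gaussian measure on $\mathbb R^N$, and let $\nu=|\mathbb S^n|^{-1}(s+\delta)^n\,d\mathrm{vol}_\Sigma$. By the Brenier–McCann theorem [Mc], there is a convex function $\psi:\mathbb R^N\to\mathbb R$ whose gradient pushes $\gamma$ forward to $\nu$.

For $x\in\Sigma$, let $S_x$ be the closed convex set of maximizers of $\xi\mapsto\langle x,\xi\rangle-\psi(\xi)$. Put $r(x)=\inf_{\xi\in S_x}|\xi|\in[0,\infty]$, a lower semicontinuous function. Since $\nabla\psi(\xi)=x$ implies $\xi\in S_x$, we have $r<\infty$ almost everywhere.

For $\Lambda>0$, define on $\Sigma$
$$u_\Lambda(x)=\max_{|\xi|\le\Lambda}\big(\langle x,\xi\rangle-\psi(\xi)\big).$$
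This function is $\Lambda$-Lipschitz and semiconvex. By Alexandrov's theorem it is twice differentiable almost everywhere. Its pointwise Laplacian satisfies
$$\Delta u_\Lambda\ge-n\Lambda s\quad\text{a.e.},\qquad\int_\Sigma\Delta u_\Lambda\le\Lambda|\partial\Sigma|. \tag{5.2}$$

The first inequality holds because $u_\Lambda$ is touched from below at each point by an affine function of slope $|\xi|\le\Lambda$, whose Laplacian on $\Sigma$ is $n\langle\sigma,\xi\rangle$.

For the second, recall that the pointwise Laplacian of a semiconvex function is at most its distributional Laplacian. So $\int\chi\Delta u_\Lambda\le\Lambda\int|\nabla\chi|$ for cutoffs $0\le\chi\le1$ supported in the interior. Choose $\chi\to1$ with $\int|\nabla\chi|\to|\partial\Sigma|$, and apply Fatou's lemma.

For $\Lambda'\ge\Lambda$, the functions $u_{\Lambda'}$ and $u_\Lambda$ agree on $\{r\le\Lambda\}$. So their first and second derivatives agree almost everywhere on that set. We can therefore define, almost everywhere,
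$$p=\nabla u_j,\qquad Q=\nabla^2u_j,\qquad\alpha=\tfrac1n\operatorname{tr}Q,$$
using any positive integer $j\ge r(x)$. By (5.2), for every $\Lambda>0$,
$$\int_{\{r\le\Lambda\}}\alpha-\Lambda\int_{\{r>\Lambda\}}s\le\frac\Lambda n|\partial\Sigma|. \tag{5.3}$$

**Step 2: the Jacobian inequality.** This step is standard; compare [BE, BK]. If $\xi\in S_x$ and $j\ge|\xi|$, then $u_j-\langle\cdot,\xi\rangle$ is minimal at $x$. So for almost every $x$, each $\xi\in S_x$ has the form $p+y$, with $y$ normal and $Q-\langle\mathrm{II},y\rangle\ge0$.

Up to a null set, $\Sigma$ is a countable union of Borel sets on which $p$ is Lipschitz with approximate covariant derivative $Q$ [F, 3.1.8]. Over these sets, the map $(x,y)\mapsto p+y$ has Jacobian $|\det(Q-\langle\mathrm{II},y\rangle)|$. For a Borel subset $E$ of one of them, we have $\nu(E)\le\gamma(\bigcup_{x\in E}S_x)$. The area formula and AM–GM then give, for almost every $x$,
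$$\frac{(s+\delta)^n}{|\mathbb S^n|}\le(2\pi)^{-N/2}\int_{S_x}e^{-|\xi|^2/2}(\alpha-\langle\sigma,\xi\rangle)_+^n\,d\mathcal H^m(\xi). \tag{5.4}$$

**Step 3: two lower bounds for $\alpha$.** Let $Z$ be a standard normal variable, and put $c=(\mathbb EZ_+^n)^{1/n}$. Polar coordinates in $\mathbb R^{n+1}$ give $c^n|\mathbb S^n|=(2\pi)^{n/2}$.

We have $c\ge\sqrt n/2$ for $n\ge2$. For $n=2,3$ this follows from $\mathbb EZ_+^2=\frac12$ and $\mathbb EZ_+^3=\sqrt{2/\pi}$. Passing from $n$ to $n+2$ multiplies $\mathbb EZ_+^n$ by $n+1$, and multiplies $(n/4)^{n/2}$ by at most $e(n+2)/4\le n+1$.

First, enlarge $S_x$ to $p+T_x^\perp\Sigma$ in (5.4). Minkowski's inequality gives $c(s+\delta)\le\alpha_++cs$, and so
$$\alpha\ge c\delta. \tag{5.5}$$

Second, let $\xi_0$ be the point of $S_x$ nearest the origin. For $\xi\in S_x$, the vector $y'=\xi-\xi_0$ is normal. Convexity of $S_x$ gives $|\xi|^2\ge r^2+|y'|^2$. Also, $\alpha-\langle\sigma,\xi\rangle\le\alpha+rs-\langle\sigma,y'\rangle$. Insert these bounds in (5.4) and integrate over all normal $y'$. Minkowski's inequality gives
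$$c(s+\delta)\,e^{r^2/(2n)}\le\alpha+rs+cs. \tag{5.6}$$

**Step 4: averaging over $\Lambda$.** Let $\Psi(t)=\min(1,e^{2-t^2/(2n)})$. Then $\Psi=1$ on $[0,2\sqrt n]$, and $\int_0^\infty\Psi\le\frac52\sqrt n$. Integrate (5.3) against the probability measure $-\Psi'(\Lambda)\,d\Lambda$. Since $\alpha\ge0$, Tonelli's theorem applies, and we get
$$\int_\Sigma\Big[\Psi(r)(\alpha+rs)-s\int_0^r\Psi(t)\,dt\Big]\le\frac{5\sqrt n}{2n}|\partial\Sigma| .$$
Where $r\le2\sqrt n$, the bracket equals $\alpha$, which is at least $c\delta$ by (5.5). Where $r>2\sqrt n$, inequality (5.6) shows that the bracket is at least
$$ce^2(s+\delta)-cs-\tfrac52\sqrt n\,s\ge c\delta,$$
because $c\ge\sqrt n/2$ and $e^2-1>5$. Hence $c\delta|\Sigma|\le\frac{5\sqrt n}{2n}|\partial\Sigma|$. Using $c\ge\sqrt n/2$ once more gives (5.1). ∎
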